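\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\f}[1]{{\mathfrak #1}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\calb}{{\mathcal B}}
\newcommand{\lon}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{{\bf The nonexistence of coproducts on quantum toroidal algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the quantum affinization of a symmetrizable Kac--Moody
algebra is a bialgebra with group-like Cartan part only in finite type.
In particular, quantum toroidal algebras carry no such Hopf algebra
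structure. We obtain related results for Yangians, and show that all Lie
bialgebra structures on current algebras in two or more variables are
triangular.
\end{abstract}

\section{Introduction}

Drinfeld's loop presentation of quantum affine algebras \cite{Dr2,Beck}
makes sense for any symmetrizable Kac--Moody algebra $\f g$
\cite{Jing,Nak}. The resulting algebra is called the quantum affinization
of $\f g$. When $\f g$ is affine, it is the quantum toroidal algebra of
Ginzburg, Kapranov and Vasserot \cite{GKV}. Much of the representation
theory of quantum affine algebras extends to this setting \cite{H1}, but
no Hopf algebra structure is known outside finite type (see
\cite{H3,Laurie}).

Let $(C_{ij})_{i,j\in I}$ be the Cartan matrix of $\f g$, and let $d_i$ be
positive integers such that $d_iC_{ij}$ is symmetric. Fix a lattice
$P^\vee$ with a basis containing the simple coroots $\alpha_i^\vee$, such
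that the simple roots $\alpha_i$ are linearly independent in the dual
lattice $P$. Let $q\in\C^*$ not be a root of unity, and put $q_i=q^{d_i}$
and $[n]_i=(q_i^n-q_i^{-n})/(q_i-q_i^{-1})$. The {\em quantum affinization}
$U$ is generated by elements $K_h$, $H_{i,m}$ and $x^\pm_{i,r}$, where
$h\in P^\vee$, $i\in I$, $m,r\in\Z$ and $m\neq0$. The $K_h$ and $H_{i,m}$
all commute, $K_0=1$, $K_hK_{h'}=K_{h+h'}$, and
\begin{align}
K_hx^\pm_{j,r}K_{-h}&=q^{\pm\alpha_j(h)}x^\pm_{j,r},\\
[H_{i,m},x^\pm_{j,r}]&=\pm\frac{[mC_{ij}]_i}{m}\,x^\pm_{j,r+m},
\label{eq:hx}\\
[x^+_{i,r},x^-_{j,s}]&=\delta_{ij}\,
\frac{\phi^+_{i,r+s}-\phi^-_{i,r+s}}{q_i-q_i^{-1}},\label{eq:pm}\\
x^\pm_{i,r+1}x^\pm_{j,s}-q_i^{\pm C_{ij}}x^\pm_{j,s}x^\pm_{i,r+1}
&=q_i^{\pm C_{ij}}x^\pm_{i,r}x^\pm_{j,s+1}-x^\pm_{j,s+1}x^\pm_{i,r}.
\label{eq:xx}
\end{align}
Here $K_i=K_{d_i\alpha_i^\vee}$ and
$$
\sum_{m\in\Z}\phi^\pm_{i,m}z^{m}=K_i^{\pm1}
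\exp\Big(\pm(q_i-q_i^{-1})\sum_{m>0}H_{i,\pm m}z^{\pm m}\Big).
$$
One also imposes the quantum Serre relations, symmetrized in the loop
indices. The algebra is graded by the root lattice $Q$, and we write
$U=\bigoplus_{\gamma\in Q}U_\gamma$.

By a {\em coproduct} on $U$ we mean a homomorphism of algebras
$\Delta:U\lon U\ot U$, with values in the ordinary tensor product, such
that
\begin{equation}
\label{eq:cop}
\Delta(K_h)=K_h\ot K_h,\qquad
(\varepsilon\ot\id)\Delta=\id=(\id\ot\varepsilon)\Delta
\end{equation}
for some homomorphism $\varepsilon:U\lon\C$. The first condition makes
weights add in tensor products. We do not require coassociativity, an
antipode or a classical limit, and we impose nothing further on the other
generators.

In finite type, the Drinfeld--Jimbo presentation provides a coproduct. In
other types one works with substitutes. Hernandez \cite{H1,H2} and Laurie
\cite{Laurie} construct products of modules from Drinfeld's formulas,
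which involve infinite sums. Guay, Nakajima and Wendlandt \cite{GNW}
construct a coproduct for affine Yangians with values in a completion.
Jing and Zhang \cite{JZ} give finite formulas in low rank for an algebra
which maps onto the quantum toroidal algebra. These works leave open
whether $U$ itself has a coproduct.

We show that it has none unless $\f g$ is finite dimensional
(Theorem \ref{thm:main}). The reason is that every real root must occur,
up to sign, in one of the elements $\Delta(H_{i,\pm1})$. If a root were
missing, a certain weight space of a tensor product would split. The Weyl
group carries this splitting to a subalgebra of rank one, where it leads to
a contradiction. We begin with the classical side of the question, and
prove that a current algebra in two or more variables has only triangular
Lie bialgebra structures (Theorem \ref{thm:classical}). Thus the cobrackets
which underlie Yangians and quantum loop algebras have no analogue in higher
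dimension. The last section deals with the other common versions of
quantum toroidal algebras, and with Yangians.

\section{Current Lie bialgebras}

In this section $\f s$ is a finite dimensional complex simple Lie algebra,
$A$ is a finitely generated commutative domain over $\C$, and
$\f a=\f s\ot A$. For $A=\C[u]$, Lie bialgebra structures on $\f a$ were
classified by Montaner, Stolin and Zelmanov \cite{MSZ}. In higher dimension
the answer is much simpler.

\begin{thm}
\label{thm:classical}
Assume that $\dim A\geq2$. Then every $1$-cocycle
$\delta:\f a\lon\f a\ot\f a$ has the form $\delta(X)=X\cdot r$ for a unique
$r\in\f a\ot\f a$. It is a Lie bialgebra structure iff $r\in\wedge^2\f a$
and $[r,r]=0$.
\end{thm}

The proof rests on two lemmas. Put $R=A\ot A$ and let $\K$ be its field of
fractions. For $a\in A$ write $a_1=a\ot1$ and $a_2=1\ot a$. Then
$\f a\ot\f a=\f s\ot\f s\ot R$ is a submodule of $M=\f s\ot\f s\ot\K$, on
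which $x\ot a$ acts by $a_1(\ad x\ot1)+a_2(1\ot\ad x)$. The first lemma is
an instance of the known computation of extensions between evaluation
modules \cite{Kodera}.

\begin{lem}
\label{lem:rational}
There is a unique $r\in M$ such that $\delta(X)=X\cdot r$ for all
$X\in\f a$.
\end{lem}
\pf Extend $\delta$ linearly over $\K$ to a cocycle on $\f s\ot A_\K$, where
$A_\K=A\ot\K$. The maps $a\mapsto a_1$ and $a\mapsto a_2$ define two distinct
maximal ideals $\f m_1$ and $\f m_2$ of $A_\K$. Put $J=\f m_1\f m_2$. The
action on $M$ factors through
$\f s\ot A_\K/J=\f s_\K\oplus\f s_\K$, and neither summand has a nonzero
invariant vector.

By the cocycle identity, $\delta$ restricts to a map of modules
$\f s\ot J\lon M$, which vanishes on
$[\f s\ot J,\f s\ot J]=\f s\ot J^2$. Now $J/J^2$ is the direct sum of a
module killed by $\f m_1$ and a module killed by $\f m_2$. The images of
the corresponding summands of $\f s\ot J/J^2$ are invariant under the
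second and the first copy of $\f s_\K$, respectively, so they are zero.
Hence $\delta$ factors through $\f s_\K\oplus\f s_\K$, and Whitehead's
lemma gives $r$. It is unique because $M$ has no invariants. \qed

\begin{lem}
\label{lem:depth}
If $f\in\K$ and $(a_1-a_2)f\in R$ for all $a\in A$, then $f\in R$.
\end{lem}
\pf The elements $a_1-a_2$ generate the ideal $\f d$ of the diagonal. Let
$\f p\supseteq\f d$ be a prime ideal, and let $\f q=\f p/\f d\subset A$. If
$\f q=0$, then $R_{\f p}$ is regular of dimension $\dim A\geq2$. Otherwise,
consider the flat local homomorphism $A_{\f q}\lon R_{\f p}$. Its source
and its closed fiber are domains of positive dimension, so each has depth
at least $1$. Depth is additive for such homomorphisms \cite[\S23]{Mat}.
Thus $R_{\f p}$ has depth at least $2$ in both cases, and therefore $\f d$
contains a regular sequence $g_1,g_2$. The equality $g_2(g_1f)=g_1(g_2f)$
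in $R$ gives $g_1f\in g_1R$, that is, $f\in R$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:classical}.}
As an $\f s$-module, $\f a\ot\f a$ is a direct sum of finite dimensional
modules. After subtracting a coboundary, we may therefore assume that
$\delta$ vanishes on $\f s$. The element $r$ of Lemma \ref{lem:rational} is
then $\f s$-invariant, so $r=f\Omega$, where $\Omega$ is the Casimir tensor
and $f\in\K$. We have
$$
\delta(x\ot a)=(a_1-a_2)f\,[x\ot1,\Omega],
$$
and Lemma \ref{lem:depth} shows that $f\in R$. This proves the first
assertion.

Now let $\delta(X)=X\cdot r$ be any cocycle. It is skew-symmetric iff the
symmetric part of $r$ is invariant. In that case it satisfies the co-Jacobi
identity iff $[r,r]$ is invariant \cite{Dr1}. But $\f a^{\ot n}$ has no
nonzero invariants for $n\geq1$, since over the field of fractions of
$A^{\ot n}$ the action becomes that of $n$ independent copies of $\f s$.
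The second assertion follows. \qed

\begin{rmk}
{\em Lemma \ref{lem:depth} fails for curves. For $A=\C[u]$, the function
$f=1/(u_1-u_2)$ gives the cobracket of the Yangian. On the other hand, the
theorem also controls central extensions $\hat{\f a}$ of $\f a$, such as
toroidal Lie algebras. A cocycle $\hat{\f a}\lon\f a\ot\f a$ sends the center
to invariants, hence to zero. So every cobracket on $\hat{\f a}$ is
triangular modulo the center.}
\end{rmk}

\section{Quantum affinizations}

We now turn to the algebra $U$. We work at a fixed value of $q$, and the
argument does not depend on the previous section. Our main result is as
follows.

\begin{thm}
\label{thm:main}
Let $\Delta$ be a coproduct on $U$, and let $\beta$ be a real root of
$\f g$. Then one of the elements $\Delta(H_{j,\pm1})$, $j\in I$, has a
nonzero component in $U_\beta\ot U_{-\beta}$ or in $U_{-\beta}\ot U_\beta$.
Consequently, $U$ admits a coproduct iff $\f g$ is finite dimensional.
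\end{thm}

Let us first recall what we need from representation theory. Put
$E_j=x^+_{j,0}$ and $F_j=x^-_{j,0}$. We denote the Weyl group by $W$, its
generators by $s_j$, and the monoid spanned by the simple roots by $Q_+$.

A $U$-module $V$ is called {\em integrable} if
$V=\bigoplus_{\nu\in P}V_\nu$, where $K_h$ acts on $V_\nu$ by $q^{\nu(h)}$,
and if for all $\nu$ and $j$ we have $V_{\nu+n\alpha_j}=0$ for $|n|$ large.
The action of $E_j,F_j,K_j$ on such a module defines Lusztig's operator
$T_j$, which maps $V_\nu$ bijectively onto $V_{s_j\nu}$
\cite[Chapter 5]{Lus}. On the vectors of $V_\nu$ killed by $E_j$, it is a
nonzero constant multiple of $F_j^n$, where $n=\nu(\alpha_j^\vee)$.

Let $\calb$ be the polynomial ring in the $H_{j,m}$ over the group algebra
$\bigoplus_h\C K_h$. It is a domain, and it maps to $U$. We have
$U=U^-\calb\,U^+$, where $U^\pm$ is generated by the $x^\pm_{j,r}$. A
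homomorphism $\psi:\calb\lon\C$ is called {\em dominant of weight $\mu$} if
$\mu\in P$ is dominant and
\begin{equation}
\label{eq:dominant}
\psi(K_h)=q^{\mu(h)},\qquad
\psi(H_{j,m})=\frac{[m]_j}{m}\sum_{s=1}^{\mu(\alpha_j^\vee)}a_{j,s}^{\,m}
\end{equation}
for some $a_{j,s}\in\C^*$. By a theorem of Hernandez \cite{H1} (see
\cite{Nak} for the symmetric case), the simple module $L(\psi)$ with highest
weight $\psi$ is then integrable. Its weights lie in $\mu-Q_+$, and
$L(\psi)_\mu$ is a line on which $\calb$ acts by $\psi$. We write $\psi_0$
for the dominant homomorphism of weight zero.

\begin{lem}
\label{lem:dense}
If $b\in\calb$ and $\psi(b)=0$ for all dominant $\psi$, then $b=0$.
\end{lem}
\pf Choose $n$ such that $b$ involves only the $H_{j,m}$ with $|m|\leq n$.
The power sums of degrees $\pm1,\dots,\pm n$ in at least $2n$ variables are
algebraically independent, since their Jacobian matrix has generic rank
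$2n$. Hence the coefficients of $b$, which are Laurent polynomials in the
$K_h$, vanish at $K_h=q^{\mu(h)}$ whenever $\mu(\alpha_j^\vee)\geq2n$ for
all $j$. They are zero because $q$ is not a root of unity. \qed

\begin{lem}
\label{lem:regular}
\begin{enumerate}
\item For any $u\in U$ and $j\in I$, there are elements of $U$ which act as
$T_juT_j^{-1}$ and as $T_j^{-1}uT_j$ on every integrable module.
\item For any $u\in U_0$ and $w\in W$, there is $u^w\in\calb$ such that,
for every dominant $\psi$ of any weight $\mu$, the element $u$ acts on the
line $L(\psi)_{w\mu}$ by $\psi(u^w)$.
\end{enumerate}
\end{lem}
\pf We use the following theorem of Lusztig
\cite[Proposition 37.1.2 and Chapter 41]{Lus}: on integrable modules over a
Drinfeld--Jimbo algebra, conjugation by $T_j$ is induced by an automorphism
of that algebra.

For $l\neq j$ and $r\in\Z$, the elements $E_j,F_j,x^+_{l,r},x^-_{l,-r}$ and
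the $K_h$ satisfy the Drinfeld--Jimbo relations of rank two. The subalgebra
generated by $K_j^{\pm1}$ and all the $x^\pm_{j,r}$ is a quotient of the
Drinfeld--Jimbo algebra of $\widehat{\f{sl}}_2$, with $E_j,F_j$ as one pair
of Chevalley generators \cite{Dr2,Beck}. An integrable $U$-module is
integrable over each of these algebras. Hence (1) holds for all the $K_h$
and $x^\pm_{l,r}$, $l\in I$. These elements generate $U$, by
Equation (\ref{eq:pm}), so (1) follows.

For (2), let $T$ be the product of the $T_j$ along a reduced expression of
$w$. By (1), $T^{-1}uT$ is given by an element $u'\in U$ independent of
$\psi$. It acts on $L(\psi)_\mu$ by the scalar in question. Since
$U=U^-\calb\,U^+$, we can choose $u^w\in\calb$ congruent to $u'$ modulo
$\sum x^-_{j,r}U+\sum Ux^+_{j,r}$. The scalar is then $\psi(u^w)$. \qed

\medskip
For $\kappa=\pm1$, let $Z_\kappa\subset\calb$ be the linear span of the
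$H_{j,\kappa}$, $j\in I$. The next lemma describes the lowest degree part of
Chari's braid group action \cite{Chari}. We need it on an entire weight
space, so we include a proof.

\begin{lem}
\label{lem:transport}
There are linear automorphisms $\sigma_j$ of $Z_\kappa$ with the following
property. If $V$ is integrable and $V_{\nu+\alpha_j}=0$, then
$$
z\,T_jv=T_j\,\sigma_j(z)v,\qquad\forall z\in Z_\kappa,\ v\in V_\nu.
$$
Moreover, $\sigma_j(H_{j,\kappa})=-q_j^{2\kappa}H_{j,\kappa}$.
\end{lem}
\pf For $l\neq j$, the element
$H_{l,\kappa}-[C_{lj}]_l[2]_j^{-1}H_{j,\kappa}$ commutes with $E_j$, $F_j$
and $K_j$ by Equation (\ref{eq:hx}), and hence with $T_j$. We let $\sigma_j$
fix these elements. It remains to treat $H=H_{j,\kappa}$.

Let $v\in V_\nu$ be nonzero, so that $n=\nu(\alpha_j^\vee)\geq0$. Put
$x=x^-_{j,\kappa}$. Equations (\ref{eq:hx})--(\ref{eq:xx}) give
$$
[H,F_j]=-[2]_j\,x,\qquad xF_j=q_j^{-2\kappa}F_jx,\qquad
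E_jxv=q_j^{\kappa n}Hv.
$$
If $n=0$, then $V_{\nu-\alpha_j}=T_jV_{\nu+\alpha_j}=0$. So $xv=0$ and
$Hv=0$, and both sides of the required identity vanish.

If $n>0$, the vector $xv-q_j^{\kappa n}[n]_j^{-1}F_jHv$ is killed by $E_j$.
Its weight takes the value $n-2$ on $\alpha_j^\vee$, so it is killed by
$F_j^{n-1}$. Therefore
\begin{align*}
HF_j^nv&=F_j^nHv-[2]_j\,q_j^{-\kappa(n-1)}[n]_j\,F_j^{n-1}xv\\
&=(1-[2]_j\,q_j^{\kappa})\,F_j^nHv\\
&=-q_j^{2\kappa}F_j^nHv.
\end{align*}
Since $T_j$ is a constant multiple of $F_j^n$ on $V_\nu$, the lemma follows.
\qed

\medskip
Now let $\Delta$ be a coproduct. The first condition in (\ref{eq:cop}) shows
that $\Delta$ preserves the $Q$-grading. The second one gives
$\varepsilon(K_h)=1$. The defining relations then force
$\varepsilon(x^\pm_{j,r})=0$ and $\varepsilon(H_{j,m})=0$. Thus
$\varepsilon$ is the representation $L(\psi_0)$, and
\begin{equation}
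\label{eq:unit}
V\ot L(\psi_0)=V=L(\psi_0)\ot V
\end{equation}
for every module $V$.

For the rest of this section we assume, for a contradiction, that there is
a positive real root $\beta$ with the following property:
\begin{equation}
\label{eq:missing}
\mbox{no $\Delta(H_{j,\pm1})$ has a nonzero component in
$U_{\beta}\ot U_{-\beta}$ or $U_{-\beta}\ot U_{\beta}$.}
\end{equation}
Write $\beta=w\alpha_i$ and fix a reduced expression
$w=s_{j_p}\cdots s_{j_1}$. Put
$$
T=T_{j_p}\cdots T_{j_1},\qquad
z_\kappa=(\sigma_{j_1}\cdots\sigma_{j_p})^{-1}(H_{i,\kappa})\in Z_\kappa .
$$

Let $\chi$ and $\psi$ be dominant of weights $\lambda$ and $\mu$. Put
$\Lambda=\lambda+\mu$, and make $N=L(\chi)\ot L(\psi)$ a $U$-module by means
of $\Delta$. Its set of weights is $W$-invariant and lies in $\Lambda-Q_+$,
so $N$ is integrable. We have $N_{w\Lambda}=L(\chi)_{w\lambda}\ot
L(\psi)_{w\mu}$ and $N_{w\Lambda-\beta}=N'\oplus N''$, where
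$$
N'=L(\chi)_{w\lambda-\beta}\ot L(\psi)_{w\mu},\qquad
N''=L(\chi)_{w\lambda}\ot L(\psi)_{w\mu-\beta}.
$$

\begin{pro}
\label{pro:split}
\begin{enumerate}
\item On $N_\Lambda$ and on $N_{\Lambda-\alpha_i}$ we have
$z_\kappa T=TH_{i,\kappa}$.
\item The element $z_\kappa$ preserves each of $N_{w\Lambda}$, $N'$ and
$N''$. It acts on them through the component of $\Delta(z_\kappa)$ in
$U_0\ot U_0$.
\end{enumerate}
\end{pro}
\pf Put $w_t=s_{j_t}\cdots s_{j_1}$. The roots
$\gamma_t=w_{t-1}^{-1}\alpha_{j_t}$ are exactly the positive roots which $w$
makes negative. Since $w\alpha_i>0$, none of them equals $\alpha_i$. Hence
neither $\Lambda+\gamma_t$ nor $\Lambda-\alpha_i+\gamma_t$ lies in
$\Lambda-Q_+$. Applying $w_{t-1}$, we find that
$$
N_{w_{t-1}\nu+\alpha_{j_t}}=0\qquad
\mbox{for $\nu=\Lambda$ and $\nu=\Lambda-\alpha_i$}.
$$
So Lemma \ref{lem:transport} applies at each step $t=1,\dots,p$, and (1)
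follows.

A component of $\Delta(z_\kappa)$ which maps $N'$ to $N''$ lies in
$U_\beta\ot U_{-\beta}$, and one which maps $N''$ to $N'$ lies in
$U_{-\beta}\ot U_\beta$. Both vanish by (\ref{eq:missing}). This gives (2).
\qed

\medskip
Fix $\omega\in P$ with $\omega(\alpha_j^\vee)=\delta_{ij}$. For $a\in\C^*$,
let $\chi_a$ be the dominant homomorphism of weight $\omega$ with
$a_{i,1}=a$. Take $\chi=\chi_a$. Since $w\omega-\beta=ws_i\omega$, the space
$N'$ is a line. By Proposition \ref{pro:split}, $H_{i,\kappa}$ acts by a
scalar $\tau_\kappa$ on $N_\Lambda$, and by a scalar $\theta_\kappa$ on the
line $T^{-1}N'\subseteq N_{\Lambda-\alpha_i}$. Define
$$
\xi_\kappa(a,\psi)=(\tau_\kappa-\theta_\kappa)/[2]_i .
$$
Equation (\ref{eq:hx}) then reads
\begin{equation}
\label{eq:shift}
x^+_{i,r+\kappa}\,v=\xi_\kappa(a,\psi)\,x^+_{i,r}\,v,\qquad
\forall v\in T^{-1}N',\ r\in\Z .
\end{equation}

\begin{pro}
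\label{pro:xi}
There is $h\in P^\vee$ such that
$$
\xi_1(a,\psi)=q_i\,a\,q^{\mu(h)}
$$
for all $a\in\C^*$ and all dominant $\psi$, where $\mu$ is the weight of
$\psi$.
\end{pro}
\pf Let $\sum_su_s\ot v_s$ be the component of $\Delta(z_\kappa)$ in
$U_0\ot U_0$. Proposition \ref{pro:split} and Lemma \ref{lem:regular} (2)
give
$$
[2]_i\,\xi_\kappa(a,\psi)=\sum_s\chi_a(u_s^{w}-u_s^{ws_i})\,\psi(v_s^w).
$$
By Equation (\ref{eq:dominant}), $\xi_\kappa$ is thus the function defined
by an element of $\C[a^{\pm1}]\ot\calb$, which we denote by the same symbol.

We claim that $\xi_1\xi_{-1}=1$. By Lemma \ref{lem:regular} (1), some
$e\in U$ acts as $TE_iT^{-1}$ on all integrable modules, and we may take
$e\in U_\beta$. It maps $N'$ to $N_{w\Lambda}$ through the component of
$\Delta(e)$ in $U_\beta\ot U_0$. Fix $a$, and fix basis vectors of the lines
$L(\chi_a)_{w\omega-\beta}$ and $L(\chi_a)_{w\omega}$. These identify both
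$N'$ and $N_{w\Lambda}$ with $L(\psi)_{w\mu}$. By
Lemma \ref{lem:regular} (2), the map $e:N'\lon N_{w\Lambda}$ is then
multiplication by $\psi(\eta)$, where $\eta\in\calb$ does not depend on
$\psi$.

For $\psi=\psi_0$ we have $N=L(\chi_a)$ by Equation (\ref{eq:unit}), and
$E_i$ is nonzero on $L(\chi_a)_{\omega-\alpha_i}$. Hence $\eta\neq0$.
Whenever $\psi(\eta)\neq0$, the operator $E_i$ is nonzero on $T^{-1}N'$, and
Equation (\ref{eq:shift}) gives $\xi_1(a,\psi)\xi_{-1}(a,\psi)=1$. By
Lemma \ref{lem:dense},
$$
\eta\cdot\big(\xi_1(a,\cdot)\,\xi_{-1}(a,\cdot)-1\big)=0
\qquad\mbox{in }\calb .
$$
Since $\calb$ is a domain and $a$ is arbitrary, the claim follows.

Thus $\xi_1$ is a unit of $\C[a^{\pm1}]\ot\calb$, so $\xi_1=c\,a^nK_h$ for
some $c\in\C^*$, $n\in\Z$ and $h\in P^\vee$. To find $c$ and $n$, take
$\psi=\psi_0$ again. In $L(\chi_a)$ we have $\tau_1=a$, and
$\theta_1=-q_i^2a$ by Lemma \ref{lem:transport}. Hence $c\,a^n=q_ia$. \qed

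\medskip
\noindent{\bf Proof of Theorem \ref{thm:main}.}
We keep the assumption (\ref{eq:missing}). It is symmetric in the two tensor
factors, and so is (\ref{eq:cop}). Proposition \ref{pro:xi} therefore has a
counterpart for $N''$, with some $h'\in P^\vee$ in place of $h$.

Take $N=L(\chi_a)\ot L(\chi_b)$, so that $\Lambda=2\omega$. The space
$N_{\Lambda-\alpha_i}$ is the direct sum of the lines $T^{-1}N'$ and
$T^{-1}N''$. If $\tau$ is the eigenvalue of $H_{i,1}$ on $N_\Lambda$, then
its eigenvalues on these lines are
$$
\tau-[2]_i\,q_i\,a\,q^{\omega(h)}\qquad\mbox{and}\qquad
\tau-[2]_i\,q_i\,b\,q^{\omega(h')}.
$$
Choose $a$ and $b$ such that $q_iaq^{\omega(h)}=q_ibq^{\omega(h')}$, and call
this nonzero number $\xi$. On the whole plane $N_{\Lambda-\alpha_i}$ we then
have
$$
H_{i,1}=\tau-[2]_i\,\xi,\qquad x^+_{i,1}=\xi E_i .
$$

We apply the relation $[x^+_{i,1},F_i]=K_iH_{i,1}$ to two vectors. Since
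$N_\Lambda$ is a line, $E_i$ kills some nonzero $v\in N_{\Lambda-\alpha_i}$.
The weight of $v$ vanishes on $\alpha_i^\vee$, so $F_iv=0$ by
integrability. Also $x^+_{i,1}v=\xi E_iv=0$. Hence $H_{i,1}v=0$, which means
that
$$
\tau=[2]_i\,\xi .
$$
On the other hand, for a nonzero $v'\in N_\Lambda$ we get
$$
q_i^2\,\tau\,v'=x^+_{i,1}F_iv'=\xi E_iF_iv'=[2]_i\,\xi\,v'.
$$
It follows that $q_i^2=1$, a contradiction. This proves the first assertion.

The finitely many elements $\Delta(H_{j,\pm1})$ have only finitely many
nonzero components. So if a coproduct exists, $\f g$ has finitely many real
roots. Then $W$ is finite, and $\f g$ is finite dimensional
\cite[Proposition 4.9]{Kac}. Conversely, in finite type $U$ is a quantum
loop algebra and carries the Drinfeld--Jimbo coproduct \cite{Dr2,Beck}. \qed

\section{Applications}

We first spell out what Theorem \ref{thm:main} says about quantum toroidal
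algebras, and then consider Yangians.

Let $\f g$ be affine. The quantum toroidal algebra is often defined as an
algebra $\widetilde U$ with an additional invertible central generator
$C^{1/2}$, such that $U=\widetilde U/(C^{1/2}-1)$. If $C^{1/2}$ is
group-like for a bialgebra structure on $\widetilde U$, then that structure
descends to $U$.

One also meets the algebra $\widetilde U'$ in which only the $K_i^{\pm1}$
are retained among the $K_h$. It is still $Q$-graded, and $\widetilde U$ is
obtained from it by adjoining the $K_h$, acting through this grading,
subject to $K_{d_i\alpha_i^\vee}=K_i$. A $Q$-graded bialgebra structure on
$\widetilde U'$ for which the $K_i$ are group-like extends to
$\widetilde U$, by declaring all the $K_h$ group-like. We have therefore
proved:

\begin{thm}
\label{thm:toroidal}
The quantum toroidal algebra $\widetilde U$ has no bialgebra structure for
which $C^{1/2}$ and the $K_h$ are group-like. The algebra $\widetilde U'$
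has no $Q$-graded bialgebra structure for which $C^{1/2}$ and the $K_i$ are
group-like.
\end{thm}

\begin{rmk}
{\em Coassociativity was never used, so the same holds for quasi-bialgebra
structures. The assumption on the Cartan part, on the other hand, is used
throughout. We make no assertion about comultiplications under which
weights do not add.}
\end{rmk}

Now let $\f g$ be any symmetrizable Kac--Moody algebra, with Chevalley
generators $e_j,f_j$. Let $Y$ be its Yangian with parameter $\hbar\neq0$,
including the full Cartan subalgebra \cite{GTL,GNW}. It is $Q$-graded, and
it is generated by the image of $\f g$ together with elements $t(h)$ of
degree zero, which depend linearly on $h$ in the span of the coroots. The
elements $e_j$ and $f_j$ are nonzero in $Y$, since $Y$ has integrable highest
weight modules of every dominant weight \cite{GTL}.

We need only the following relations. First, $t(h)$ commutes with $e_j$ and
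$f_j$ if $\alpha_j(h)=0$. Second, for $t=t(\alpha_j^\vee)$ and
$\hbar_j=d_j\hbar$,
$$
[[t,e_j],e_j]=2\hbar_je_j^2,\qquad [[t,f_j],f_j]=2\hbar_jf_j^2,\qquad
[[t,e_j],f_j]=2t+\hbar_j(\alpha_j^\vee)^2 .
$$
They show that $\ad e_j$ and $\ad f_j$ are locally nilpotent on $Y$, so
that
$$
n_j=\exp(\ad e_j)\exp(-\ad f_j)\exp(\ad e_j)
$$
is an automorphism of $Y$. They also show that
$t+\frac12\hbar_j(e_jf_j+f_je_j)$ is the image of a zero weight vector under
a map from the adjoint representation of the corresponding $\f{sl}_2$.
Hence $n_j$ changes its sign. Since $n_j$ fixes $e_jf_j+f_je_j$, we obtain,
as in \cite{GNW},
\begin{equation}
\label{eq:weyl}
n_j\,t(h)=t(s_jh)-\tfrac12\hbar_j\,\alpha_j(h)\,(e_jf_j+f_je_j).
\end{equation}

\begin{thm}
\label{thm:yangian}
If $\f g$ is infinite dimensional, there is no homomorphism of algebras
$\Delta:Y\lon Y\ot Y$ such that $\Delta(x)=x\ot1+1\ot x$ for all $x\in\f g$.
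\end{thm}
\pf Suppose that $\Delta$ exists, and put
$$
\rho(h)=\Delta t(h)-t(h)\ot1-1\ot t(h).
$$
Then $\rho$ is a finite sum of linear maps $\rho_\gamma$ with values in
$Y_\gamma\ot Y_{-\gamma}$. Since $\Delta n_j=(n_j\ot n_j)\Delta$,
Equation (\ref{eq:weyl}) gives
\begin{equation}
\label{eq:rho}
(n_j\ot n_j)\rho(h)=\rho(s_jh)-\hbar_j\,\alpha_j(h)\,
(e_j\ot f_j+f_j\ot e_j).
\end{equation}
So for $\gamma\neq\pm\alpha_j$, we have $\rho_\gamma=0$ iff
$\rho_{s_j\gamma}=0$.

There are infinitely many real roots, so we can choose a positive one,
$\beta=w\alpha_i$, with $\rho_\beta=\rho_{-\beta}=0$. In the notation of the
proof of Proposition \ref{pro:split}, we have
$w_{t-1}\alpha_i\neq\pm\alpha_{j_t}$ for $t=1,\dots,p$. It follows that
$\rho_{\alpha_i}=\rho_{-\alpha_i}=0$. The component of
Equation (\ref{eq:rho}) in $Y_{\alpha_i}\ot Y_{-\alpha_i}$, for $j=i$ and
$h=\alpha_i^\vee$, now gives $e_i\ot f_i=0$. This is a contradiction. \qed

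\medskip
Thus the completion in \cite{GNW} cannot be avoided. Finally, the simplest
case shows how the known formulas fit with Theorem \ref{thm:main}.

\begin{ex}
{\em Let $\f g=\f{sl}_2$, and drop the index $i$. For the Drinfeld--Jimbo
coproduct, $\Delta(H_1)$ has a nonzero component outside $U_0\ot U_0$
\cite{CP}, as the theorem requires. In Drinfeld's formulas, by contrast, all
the $H_m$ are primitive, so (\ref{eq:missing}) holds. The price is an
infinite sum:
$$
\Delta(F)=1\ot F+\sum_{m\geq0}x^-_{-m}\ot\phi^+_m .
$$
Let $v$ and $v'$ be highest vectors of $L(\chi_a)$ and $L(\chi_b)$. Then
$x^-_{-m}v=(qa)^{-m}Fv$, and for $|b|<|a|$ the series sums to
$$
\Delta(F)(v\ot v')=v\ot Fv'+\frac{qa-q^{-1}b}{a-b}\;Fv\ot v'.
$$
Its pole at $a=b$ lies exactly where the two eigenvalues in the proof of
Theorem \ref{thm:main} coincide.}
\end{ex}

\end{document}
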